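\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On the dimension of univoque sets in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset\R^d$ be the attractor of finitely many similitudes with rational coefficients, and let $U$ be the set of points of $K$ with exactly one coding. For intervals, Baker, Dajani and Jiang gave an algorithm which computes $\dim_H U$ under a mild hypothesis, and they proposed an extension to higher dimensions. We prove that for $d\geq2$ no general algorithm exists. Already for homotheties of the plane, $\dim_H U$ can be any lower semicomputable number in $(0,1)$, and one cannot distinguish $U=\emptyset$ from $\dim_H U\geq0.99$. We then determine all possible values of $\dim_H U$, with $d$ allowed to vary: they are exactly the non-negative $\Sigma^1_1$ numbers, and each occurs with $K$ a cube. Finally, we show that when $K$ is a square the unique codings need not form a subshift of finite type, even generically.
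\end{abstract}

\section{Introduction}

Let $\Phi=\{f_j\}_{j=1}^{M}$ be an iterated function system (IFS) on $\R^d$ of the form
\[
f_j(z)=r_jO_jz+b_j,
\]
where $0<r_j<1$, the matrix $O_j$ is orthogonal and $b_j\in\R^d$. We call a similitude \emph{rational} if its ratio, matrix and translation have rational entries, and a \emph{homothety} if its matrix is the identity. By Hutchinson's theorem \cite{H}, $\Phi$ has an attractor $K=\bigcup_jf_j(K)$. It is the image of $\{1,\dots,M\}^{\N}$ under the map
\[
\pi(i_1i_2\cdots)=\lim_{t\to\infty}f_{i_1}\circ\cdots\circ f_{i_t}(0).
\]
The elements of $\pi^{-1}(z)$ are the \emph{codings} of $z$, and $z$ is \emph{univoque} if it has exactly one. We write $U$ for the set of univoque points and $\widetilde U$ for the set of their codings. This paper is about the problem of finding $\dim_H U$ from $\Phi$.

The problem arose for expansions in a non-integer base $\beta$. Dar\'oczy and K\'atai \cite{DK} calculated the dimension for special bases, and Glendinning and Sidorov \cite{GS} found the bases for which it is positive. Kong and Li \cite{KL} calculated it for almost every base. Through the work of Komornik, Kong and Li \cite{KKL} and of Allaart and Kong \cite{AK}, it is now known for every base: it is the entropy of an explicit subshift divided by $\log\beta$, and it depends continuously on $\beta$.

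Baker, Dajani and Jiang \cite{BDJ} sought an algorithm for general self-similar sets. They assumed that $K$ is an interval and that the endpoints of the overlaps are eventually mapped into the interior of an overlap. They showed that $\widetilde U$ is then a subshift of finite type (see also \cite{BKT}), so that $\dim_H U$ is given by the formula of Mauldin and Williams \cite{MW}. They noted that the method is difficult to apply when $K$ is not an interval. They also outlined a version for rectangles, cubes and polyhedra, and expected its hypothesis to hold generically. Univoque sets in higher dimensions have been studied in \cite{Si,KL2}, and recent results on the number of codings can be found in \cite{SX}.

Our aim is to decide whether such an algorithm can exist in higher dimensions. We show that it cannot, either for self-similar sets in the plane or for cubes of dimension at least seven. We also measure exactly how far the dimension can be from computable, by characterising the numbers which occur.

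The closest earlier results that we know concern self-affine sets. Dube \cite{Du} proved that it is undecidable whether a planar self-affine set meets a given segment. Jolivet and Kari \cite{JK} proved the same for the existence of interior points in graph-directed self-affine sets. Both proofs encode Post's correspondence problem by contracting the coordinates at different rates, which a similitude cannot do. The model for our classification is the theorem of Hochman and Meyerovitch \cite{HM}, which identifies the entropies of multidimensional shifts of finite type with the non-negative upper semicomputable numbers.

We borrow several ideas from the theory of computation. Counters are stored in exponents of primes by Minsky \cite{Mi} and Conway \cite{Co}, and in irrational rotations by Ambainis and Watrous \cite{AW}. The use of a conserved total to make an unreliable machine reliable is taken from Mayr \cite{Ma}. The link between recurrence conditions and $\Sigma^1_1$ sets is that of Harel \cite{Ha}. What we add is two ways of making \emph{uniqueness of a coding} enforce a computation.

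The paper is organised as follows. Section 2 states the results. In Section 3 we introduce counter systems and prove the planar theorem. In Section 4 we realise counter systems on cubes, and in Section 5 we use this to classify the dimensions. Section 6 contains the example on genericity, and Section 7 lists the cases which remain open.

\section{Preliminaries and Main Results}

We use the dynamical description of codings from \cite{BDJ}, in the following form.

\begin{Lemma}\label{coding}
Given $z\in\R^d$ and a sequence $(i_t)$, put $z_1=z$ and $z_{t+1}=f_{i_t}^{-1}(z_t)$. Then $(i_t)$ is a coding of $z$ if and only if $(z_t)$ is bounded. In that case every $z_t$ lies in $K$, and $z$ is univoque if and only if $z_t\notin f_j(K)$ for all $t$ and all $j\neq i_t$.
\end{Lemma}

\begin{proof}
If $(i_t)$ codes $z$, then $z_t=\pi(i_ti_{t+1}\cdots)\in K$. If $(z_t)$ is bounded, then $|z-f_{i_1}\circ\cdots\circ f_{i_t}(0)|=r_{i_1}\cdots r_{i_t}|z_{t+1}|\to0$. Finally, $z$ has a coding beginning with $i_1\cdots i_{t-1}j$ exactly when $z_t\in f_j(K)$.
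\end{proof}

\begin{Definition}\label{classes}
A real number $\alpha$ is \emph{lower semicomputable} if $\{q\in\Q:q<\alpha\}$ is recursively enumerable. It is a \emph{$\Sigma^1_1$ number} if this set is $\Sigma^1_1$, that is, definable by an arithmetical formula preceded by an existential quantifier over sequences of integers.
\end{Definition}

By Kleene's normal form \cite[Chapter 16]{Ro}, $\alpha$ is a $\Sigma^1_1$ number if and only if there is a decidable relation $P(q,x,x')$, which implies $x<x'$, such that
\begin{equation}\label{chain}
q<\alpha\iff\text{there are }x_0,x_1,\dots\in\N_0\text{ with }P(q,x_j,x_{j+1})\text{ for all }j.
\end{equation}
Here $P$ says that $x'$ codes an immediate successor of $x$ in a computable tree depending on $q$. Some lower semicomputable numbers are not computable; Chaitin's constant is an example. The $\Sigma^1_1$ numbers include every number definable in first-order arithmetic, and many others.

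\begin{Theorem}\label{plane}
Consider IFSs on $\R^2$ consisting of rational homotheties.
\begin{enumerate}
\item[(1)] Every lower semicomputable $\alpha\in(0,1)$ equals $\dim_H U$ for some such IFS.
\item[(2)] Let $\varepsilon\in(0,1)$. No algorithm distinguishes the IFSs with $U=\emptyset$ from those with $\dim_H U\geq1-\varepsilon$.
\end{enumerate}
\end{Theorem}

Thus there is a single planar IFS for which no program can produce arbitrarily accurate approximations to $\dim_H U$. Our second theorem shows that asking for a simple attractor does not remove the difficulty.

\begin{Theorem}\label{cube}
Consider rational IFSs on $\R^d$ whose attractor is $[-1,1]^d$.
\begin{enumerate}
\item[(1)] Let $d\geq7$ and $\varepsilon\in(0,1)$. No algorithm distinguishes the IFSs with $U=\emptyset$ from those with $\dim_H U\geq d-6-\varepsilon$.
\item[(2)] Let $0<\alpha<d-21$. Then $\alpha=\dim_H U$ for some such IFS if and only if $\alpha$ is a $\Sigma^1_1$ number. When it is, the IFS can be chosen so that $\widetilde U$ contains no non-empty closed shift-invariant set.
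\end{enumerate}
\end{Theorem}

The necessity in (2) holds for every rational IFS, by Proposition \ref{necessary}. The value $0$ occurs in (1). We therefore obtain the following classification.

\begin{Corollary}\label{values}
The Hausdorff dimensions of the univoque sets of rational self-similar IFSs are exactly the non-negative $\Sigma^1_1$ numbers. Each of them is attained by an IFS whose attractor is a cube.
\end{Corollary}

\section{Proof of Theorem \ref{plane}}

\subsection{Counter systems}

A \emph{counter system} with $k$ counters is a finite directed graph in which every edge $a$ carries a vector $\delta(a)\in\{-1,0,1\}^k$ and a set $Z(a)\subset\{1,\dots,k\}$, with $\delta_i(a)=0$ for $i\in Z(a)$. We say that $a$ \emph{tests} the counters in $Z(a)$. A \emph{run} is an infinite path $a_1a_2\cdots$ together with vectors $c_0,c_1,\ldots\in\N_0^k$ such that
\[
c_t=c_{t-1}+\delta(a_t),\qquad c_{t-1,i}=0\quad\text{for }i\in Z(a_t).
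\]
The initial vertex and the vector $c_0$ are arbitrary. A \emph{configuration} is a vertex together with a vector of counter values.

We describe counter systems by programs. An instruction which adds one to a counter is a single edge. An instruction which subtracts one from a counter if possible, and jumps otherwise, is a pair of edges: one decreases the counter and the other tests it. To \emph{move} one counter into another we use a loop which transfers one unit, with an exit edge which tests the first counter. A counter is \emph{emptied} in the same way. We need three standard facts \cite[Chapters 11 and 14]{Mi}.
\begin{enumerate}
\item[(M1)] For every recursively enumerable $S\subset\N_0^2$ there is a deterministic program which, started with $m,n$ in two counters and the others empty, halts if and only if $(m,n)\in S$. On halting it restores all counters.
\item[(M2)] For every decidable $S\subset\N_0^4$ there is a deterministic two-counter program which, started from $(2^{n_1}3^{n_2}5^{n_3}7^{n_4},0)$, halts at one of two exits according to whether $(n_1,\dots,n_4)\in S$.
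\item[(M3)] It is undecidable whether a deterministic two-counter program halts when started from $(0,0)$.
\end{enumerate}

To produce dimension, we declare some edges \emph{free} and replace each of these by $N$ parallel copies. The resulting edge set is denoted by $A$. Two paths have the same \emph{skeleton} if they differ only in the choice of copies.

\begin{Lemma}\label{moran}
Let $\{f_a\}_{a\in A}$ satisfy the strong separation condition, and suppose that copies of the same edge have the same ratio. Fix a path $a_1a_2\cdots$, and let $F_t$ be the number of free edges among its first $t$ edges. The paths with the same skeleton code a set of Hausdorff dimension
\[
\liminf_{t\to\infty}\frac{F_t\log N}{-\log(r_{a_1}\cdots r_{a_t})}.
\]
\end{Lemma}

\begin{proof}
Put $\rho_t=r_{a_1}\cdots r_{a_t}$. The set is covered by $N^{F_t}$ cylinders of diameter $O(\rho_t)$, which gives the upper bound. These cylinders are at mutual distance at least a constant times $\rho_t$, and $\rho_{t+1}/\rho_t$ is bounded below. The mass distribution principle, applied to the measure giving each of them mass $N^{-F_t}$, gives the lower bound.
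\end{proof}

The proportion of free edges will be controlled by a subroutine which we call the \emph{cycle}. It uses counters $m,n$ and an empty counter $u$. It moves $m$ into $u$ and back, and then moves $n$ into $u$ and back. The loops in the first two moves are free. The cycle restores all three counters and tests each of them. It traverses $2(m+n+2)$ edges, of which $2m$ are free, so the proportion of free edges is
\[
q(m,n)=\frac{m}{m+n+2}.
\]
Every rational in $(0,1)$ has this form with $m$ arbitrarily large.

\subsection{A second coding detects an error}

Let $\mathcal L$ be the set of infinite paths $a_1a_2\cdots$ with the following two properties.
\begin{enumerate}
\item[(L1)] Every counter is tested infinitely often.
\item[(L2)] If $a_{t_0}$ tests $i$ and none of $a_{t_0+1},\dots,a_t$ does, then $\delta_i(a_{t_0+1})+\cdots+\delta_i(a_t)\geq0$.
\end{enumerate}
The path of a run satisfies (L2). The converse is false, since (L2) allows a test to discard the contents of a counter. Let $p_1,\dots,p_k$ be the first $k$ odd primes.

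\begin{Proposition}\label{planeprop}
From a counter system one can compute a constant $C$ with the following property. Given $N\geq1$ and a power of two $B\geq CN$, one can compute an IFS of rational homotheties of $\R^2$ which contains a strongly separated subsystem $\{f_a\}_{a\in A}$ with ratios
\[
r_a=B^{-1}\prod_{i=1}^kp_i^{\delta_i(a)},
\]
and for which $U=\pi(\mathcal L)$.
\end{Proposition}

\begin{proof}
Put $p=p_1\cdots p_k$ and $\hat p_i=p/p_i$.

\emph{Step 1: the maps.} We introduce \emph{states} $0$ and $\Omega$, states $V_i$ and $W_i$ for each counter $i$, and a state $D_x$ for each vertex $x$ of the graph. A \emph{transition} is one of the following quadruples $(s,a,j,s')$, where $s,s'$ are states, $a\in A$ and $j\in\Q$.
\begin{enumerate}
\item[(T1)] $(0,a,0,0)$ and $(\Omega,a,0,\Omega)$ for every $a$.
\item[(T2)] $(0,a,0,D_x)$ if $a$ ends at $x$, and $(D_x,a,0,\Omega)$ if $a$ does not start at $x$.
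\item[(T3)] $(0,a,0,W_i)$ for every $a$, and $(W_i,a,0,W_i)$ if $a$ does not test $i$.
\item[(T4)] $(0,a,-\hat p_i/p_i,V_i)$ if $a$ tests $i$. If $a$ does not test $i$, then $(V_i,a,j,V_i)$ and $(V_i,a,j,\Omega)$ for every integer $j$ with $|j|\leq2Bp^2$.
\end{enumerate}
Let $\sigma$ be the number of states; it does not depend on $N$. Number the states by $w(s)\in\{0,\dots,\sigma-1\}$ with $w(0)=0$, and number the edges by $\iota(a)\in\{0,\dots,|A|-1\}$. The integers $y(a,s)=\sigma\iota(a)+w(s)$ are distinct and lie in $[0,H-1]$, where $H=\sigma|A|$. Choose $C$ so that $B\geq CN$ implies $B>4Hp$ and $B>p^3$. To the transition $(s,a,j,s')$ we attach the homothety
\[
g(\xi,y)=\bigl(r_a(\xi+j),\ y(a,s)+r_a(y-w(s'))\bigr).
\]
These maps form an IFS $\Phi_0$, with attractor $K$ say. We write $f_a$ for the map attached to $(0,a,0,0)$, and call the other maps \emph{auxiliary}.

Since $r_a<1/(4H)$, the map $g$ sends the strip $|y|\leq H$ into the strip $|y-y(a,s)|<1/2$. Hence $K$ lies in the first strip and $g(K)$ lies in the second. In particular, the maps $f_a$ are strongly separated.

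\emph{Step 2: the codings.} Fix any sequence $(a_t)\in A^{\N}$. Then $\pi(a_ta_{t+1}\cdots)=(0,y_t)$, where $y_t=\sigma\iota(a_t)+r_{a_t}y_{t+1}$. The second coordinate of a point $(\xi,y_t+w(s))$ is at distance less than $1/2$ from $y(a_t,s)$. So this point can lie in $g(K)$ only if $g$ comes from a transition of the form $(s,a_t,j,s')$. In that case
\[
g^{-1}(\xi,y_t+w(s))=(\xi/r_{a_t}-j,\ y_{t+1}+w(s')).
\]
By Lemma \ref{coding}, the $\Phi_0$-codings of $(0,y_1)$ are therefore exactly the sequences of transitions $(s_{t-1},a_t,j_t,s_t)$ with $s_0=0$ for which the numbers
\begin{equation}\label{offset}
\xi_0=0,\qquad \xi_t=\xi_{t-1}/r_{a_t}-j_t
\end{equation}
are bounded.

We claim that some such coding leaves the state $0$ if and only if $(a_t)\notin\mathcal L$. A coding which leaves $0$ never returns to it. If it enters $\Omega$ at time $t$, then all later $j$'s vanish, so \eqref{offset} is bounded exactly when $\xi_t=0$. A coding through some $D_x$ thus exists exactly when $(a_t)$ is not a path. A coding through $W_i$ exists exactly when $i$ is tested finitely often. A coding which stays in $V_i$ forever also implies that $i$ is tested finitely often.

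It remains to treat codings which enter $V_i$, at a time $t_0$ say, and later pass to $\Omega$. Here $a_{t_0}$ tests $i$ and $\xi_{t_0}=\hat p_i/p_i$. Put $S_t=\delta_i(a_{t_0+1})+\cdots+\delta_i(a_t)$, and let $\ord$ be the $p_i$-adic valuation. Division by $r_a$ changes $\ord$ by $-\delta_i(a)$, and subtracting an integer does not change a negative valuation. Consequently, whichever integers $j$ are used,
\begin{equation}\label{valuation}
\ord(\xi_t)=-1-S_t\qquad\text{as long as }S_{t_0+1},\dots,S_t\geq0.
\end{equation}
If (L2) holds, then $\xi_t\neq0$ until the next test of $i$, so no such coding exists.

Suppose instead that $S_t$ first equals $-1$ at a time $t_1$, with no test of $i$ in $(t_0,t_1]$. We choose the integers $j_t$ so that
\[
\xi_t\in\hat p_i\Z[1/p_i]\cap[0,\hat p_i)\qquad(t_0\leq t<t_1).
\]
This holds at $t_0$. If it holds at $t-1$, then $\xi_{t-1}/r_{a_t}\in\Z[1/p_i]$, because $1/r_{a_t}\in p^{-1}\Z$. As $\Z[1/p_i]=\Z+\hat p_i\Z[1/p_i]$, a suitable $j_t$ exists, and $|j_t|\leq Bp^2+p$. At time $t_1$, the number $\xi_{t_1-1}/r_{a_{t_1}}$ lies in $\Z[1/p_i]$ and has valuation zero by \eqref{valuation}. It is thus an integer of size at most $Bp^2$. Taking it as $j_{t_1}$, we enter $\Omega$ with $\xi_{t_1}=0$. This proves the claim.

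\emph{Step 3: removing the other univoque points.} Let $\Phi$ consist of $\Phi_0$ and all maps $g\circ g'$ with $g$ auxiliary and $g'\in\Phi_0$. These compositions do not belong to $\Phi_0$, since $B>p^3$. The attractor is still $K$.

If a point has a $\Phi_0$-coding containing an auxiliary map, then merging that map with the next one gives a second $\Phi$-coding. Suppose that it has no such $\Phi_0$-coding. Then its $\Phi$-codings contain no compositions, as these could be expanded. So they use only the maps $f_a$, and by strong separation there is exactly one. By Step 2, the univoque set of $\Phi$ is $\pi(\mathcal L)$.
\end{proof}

\subsection{The dimension}

\begin{proof}[Proof of Theorem \ref{plane}]
(1) Fix a rational $\theta\in(\alpha,1)$. By (M1), there is a program $\mathcal M$ which halts on $(m,n)$ if and only if $q(m,n)<\alpha/\theta$. Add three new counters $u,R,R'$. Modify $\mathcal M$ so that every increase takes its unit from $R$ and every decrease returns its unit to $R$. Our counter system repeats the following \emph{round}.
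\begin{enumerate}
\item[(i)] Move $u$, $R'$ and each working counter of $\mathcal M$ into $R$.
\item[(ii)] Execute $\mathcal M$ until it halts.
\item[(iii)] Perform the cycle. If $R>0$, transfer one unit from $R$ to $R'$ and repeat (iii). Otherwise end the round, by an edge which tests $R$.
\end{enumerate}
Every edge satisfies $\sum_i\delta_i(a)=0$. Each round tests every counter, and $R$ is tested only at the end of a round. Choose powers of two $N$ and $B$ with $N=B^\theta$ and $B\geq CN$, and apply Proposition \ref{planeprop}.

Take a path in $\mathcal L$. By (L1), it completes infinitely many rounds. Once every counter has been tested, define the value of counter $i$ to be the sum of $\delta_i$ since its last test. These values are non-negative by (L2). Their total never increases, and it drops whenever a non-empty counter is tested. So the total is eventually constant, and from then on the path is a run.

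This run is deterministic apart from the choice of copies, and it visits finitely many configurations. Hence its skeleton is eventually periodic. The values $m,n$ are eventually the same at the start of each round, and $q(m,n)<\alpha/\theta$ because $\mathcal M$ halts. Free edges occur only in cycles, so their proportion in a period is at most $q(m,n)$. The counters return to their values after a period, so a period of length $\ell$ has total ratio $B^{-\ell}$. By Lemma \ref{moran}, the skeleton contributes a set of dimension at most $\theta q(m,n)<\alpha$. There are only countably many eventually periodic skeletons, so $\dim_H U\leq\alpha$.

Conversely, fix $m,n$ with $q(m,n)<\alpha/\theta$. Start with $R=S$ and with all counters other than $m,n,R$ empty. For large $S$ the program is never blocked, and step (ii) takes a time independent of $S$. Every round after the first consists of $S+1$ cycles and $2S+O(1)$ other edges. The path lies in $\mathcal L$. Applying Lemma \ref{moran} and letting $S\to\infty$ gives
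\[
\dim_H U\geq\frac{\theta m}{m+n+3}.
\]
The supremum of the right-hand side over the permitted $m,n$ is $\alpha$.

(2) Fix a rational $\theta\in(1-\varepsilon,1)$. Use the same construction, but let $\mathcal M$ be an arbitrary deterministic two-counter program, acting on two working counters and ignoring $m,n$. If $\mathcal M$ does not halt from $(0,0)$, the argument above gives $\mathcal L=\emptyset$, and so $U=\emptyset$. If it halts, then all $m,n$ are permitted and $\dim_H U\geq\theta$. The IFS is computable from $\mathcal M$, so the result follows from (M3).
\end{proof}

\section{The case of cubes}

Throughout this section $K=[-1,1]^d$. A \emph{rational cube} is the image of $K$ under a rational similitude. A \emph{corner} is the image, under a rational similitude, of $K$, of $[0,\infty)\times\R^{d-1}$ or of $[0,\infty)^2\times\R^{d-2}$. Every corner is tiled by arbitrarily small rational cubes. We first show that any finite union of corners can be used as a hole.

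\begin{Lemma}\label{holes}
Let $\{f_a\}_{a\in A}$ be rational similitudes such that the cubes $f_a(K)$ are disjoint and lie in $\inte K$. For each $a$, let $H_a$ be a finite union of corners. Then one can compute a rational IFS with attractor $K$ which contains the maps $f_a$ and satisfies
\[
\widetilde U=\{(a_t)\in A^{\N}:\pi(a_{t+1}a_{t+2}\cdots)\notin H_{a_t}\text{ for all }t\}.
\]
\end{Lemma}

\begin{proof}
Let $\Lambda$ be the attractor of $\{f_a\}$ and put $K_1=\bigcup_af_a(K)$. Then $\Lambda\subset\bigcup_af_a(K_1)\subset K_1$. Choose a positive rational $\eta$ smaller than the distance from $K_1$ to $\partial K$.

For each $a$, cover $H_a\cap K_1$ by finitely many rational cubes $Q\subset H_a$ which meet $K_1$ and have diameter less than $\eta$. They lie in $K$. The cubes $f_a(Q)$ form our first family. Next divide $K$ into a grid of cubes of diameter less than $\eta\min_ar_a$. Those not contained in any $f_a(K)$ form our second family. A grid cube which meets $f_a(K_1)$ lies in $f_a(K)$, so the second family misses $\Lambda$.

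For every cube in either family, choose a rational similitude $g$ mapping $K$ onto it. Add both $g$ and $z\mapsto g(-z)$ to the IFS. The first-level cubes lie in $K$ and cover it, so the attractor is $K$. The new maps come in pairs with equal images, so by Lemma \ref{coding} a unique coding uses only the maps $f_a$.

Finally, let $(a_t)\in A^{\N}$ and $z_t=\pi(a_ta_{t+1}\cdots)$. The point $z_t$ lies in no $f_b(K)$ with $b\neq a_t$, and in no cube of the second family. It lies in a cube of the first family exactly when $z_{t+1}\in H_{a_t}$. Lemma \ref{coding} completes the proof.
\end{proof}

We now consider counter systems which contain, for each counter $i$, one copy of a subroutine called the \emph{refresh} of $i$. It consists of
\[
\text{a test of }i,\quad\text{an edge }\mathsf{in}_i,\quad\text{a loop }\mathsf{wait}_i,\quad\text{an edge }\mathsf{out}_i,\quad\text{a test of }i,
\]
in this order, with no other entrances or exits. The loop may be traversed any number of times. The three middle edges are not free, and they change and test nothing.

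Let $\mathcal R$ be the set of paths which refresh every counter infinitely often and are runs from some time onwards. Let $\mathcal R'$ be the set of paths of runs which start outside the refreshes, refresh every counter infinitely often, and in each refresh of $i$ traverse $\mathsf{wait}_i$ at least as many times as the largest value that counter $i$ has had so far.

\begin{Proposition}\label{cubeprop}
Take such a system with $k$ counters. Let $d=3k+e$ with $e\geq1$, and let $B\geq8$ be a power of two with $|A|\leq(B/4)^e$. Then one can compute a rational IFS with attractor $K$ which contains a strongly separated subsystem $\{f_a\}_{a\in A}$ of ratio $1/B$, and for which
\[
\mathcal R'\subset\widetilde U\subset\mathcal R.
\]
\end{Proposition}

\begin{proof}
Write a point of $\R^d$ as $z=(v_1,h_1,\dots,v_k,h_k,y)$, with $v_i\in\mathbb C$, $h_i\in\R$ and $y\in\R^e$. Put $\zeta=(3+4\sqrt{-1})/5$. Choose distinct points $y_a\in(4/B)\Z^e\cap[-\frac12,\frac12]^e$, and let $f_a$ act by
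\[
v_i\mapsto\frac{\zeta^{\delta_i(a)}v_i}{B}+\frac12\mathbf 1_{a=\mathsf{in}_i},\qquad
h_i\mapsto\frac{h_i}{B}+\frac12\mathbf 1_{a=\mathsf{out}_i},\qquad
y\mapsto\frac yB+y_a.
\]
The cubes $f_a(K)$ are disjoint and lie in $\inte K$. Define
\[
E_i=\Bigl\{z:-\tfrac43h_i\leq\im v_i\leq\tfrac34h_i\Bigr\}.
\]
This set is bounded by two perpendicular hyperplanes with rational unit normals, so it is a corner. The complement of its interior is a union of two corners.

For $(a_t)\in A^{\N}$ put $z_t=\pi(a_ta_{t+1}\cdots)$, and consider the following conditions for all $t$ and $i$.
\begin{enumerate}
\item[(C1)] The edge $a_{t+1}$ starts where $a_t$ ends.
\item[(C2)] $h_i(z_{t+1})>0$.
\item[(C3)] If $a_t$ tests $i$, then $z_t\in\inte E_i$.
\item[(C4)] If $\delta_i(a_t)=1$, then $z_{t+1}\notin E_i$. If $\delta_i(a_t)=-1$, then $z_t\notin E_i$.
\end{enumerate}
Since $z_t=f_{a_t}(z_{t+1})$, these say that $z_{t+1}$ avoids a finite union of corners depending only on $a_t$. For (C1) the corners are the cubes $f_b(K)$ for which $b$ cannot follow $a_t$. Lemma \ref{holes} gives an IFS for which $\widetilde U$ is the set of sequences satisfying (C1)--(C4).

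\emph{The inclusion $\widetilde U\subset\mathcal R$.} By (C1) the sequence is a path. By (C2) each $\mathsf{out}_i$ occurs infinitely often, so every counter is refreshed infinitely often. Let $t_0$ be the time of the test which closes a refresh of $i$, and $t_1$ the time of the test which opens the next one. For $t_0\leq t\leq t_1$, put $C_t=\sum_{t_0\leq\tau<t}\delta_i(a_\tau)$. Then
\[
(v_i,h_i)(z_t)=B^{t-t_0}\bigl(\zeta^{-C_t}v_i(z_{t_0}),\,h_i(z_{t_0})\bigr).
\]
As $E_i$ is a cone, whether $z_t$ belongs to $E_i$ depends only on the value of $C_t$.

By (C3) at time $t_0$, we have $z_t\in E_i$ whenever $C_t=0$. So (C4) forbids a decrease when $C_t=0$, and $C_t$ is never negative. Each positive value of $C_t$ is first reached by an increase. Hence (C4) gives $z_t\notin E_i$ whenever $C_t>0$. By (C3), every test of $i$ in $[t_0,t_1]$ therefore occurs when $C_t=0$. Giving counter $i$ the value $C_t$ between refreshes, and the value $0$ during them, makes the path a run once every counter has been refreshed.

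\emph{The inclusion $\mathcal R'\subset\widetilde U$.} Conditions (C1) and (C2) are clear. For the others, let $t$ be a time at which $a_t\notin\{\mathsf{wait}_i,\mathsf{out}_i\}$, and let $c$ be the value of counter $i$ just before $a_t$. It suffices to show that $z_t\in\inte E_i$ if $c=0$, and that $z_t\notin E_i$ if $c\geq1$.

Let $t_1\geq t$ be the first time at which $\mathsf{in}_i$ occurs, and let $L\geq c$ be the number of loops which follow it. Write $v=v_i(z_{t_1})$ and $h=h_i(z_{t_1})$. The counter is empty at time $t_1$, so $(v_i,h_i)(z_t)$ is a positive multiple of $(\zeta^{-c}v,h)$. The next $\mathsf{out}_i$ occurs at time $t_1+L+1$, and the next $\mathsf{in}_i$ occurs later. Summing geometric series, we find
\[
\tfrac12B^{-L-1}\leq h\leq B^{-L-1},\qquad \bigl|v-\tfrac12\bigr|\leq B^{-L-2}\leq\tfrac14h.
\]
If $c=0$, then $|\im v|\leq h/4$, so $z_t\in\inte E_i$.

Suppose that $c\geq1$. Since $(3+4\sqrt{-1})^c\equiv3+4\sqrt{-1}\pmod5$, we have $|\im\zeta^{-c}|\geq5^{-c}$. Also $h\leq8^{-c-1}$. Hence
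\[
|\im(\zeta^{-c}v)|\geq\tfrac12\,5^{-c}-\tfrac14h>3h,
\]
and $z_t\notin E_i$.
\end{proof}

\begin{Remark}
The set $E_i$ does not recognise the value zero exactly, since $\zeta^c$ returns arbitrarily close to $1$. The proof uses only that equal counter values get equal answers. A path which waits too briefly may lose its uniqueness, but it cannot pass a false test.
\end{Remark}

\section{Hausdorff dimension of the univoque set}

\subsection{A restriction on the dimension}

\begin{Proposition}\label{necessary}
For every rational IFS on $\R^d$, $\dim_H U$ is a $\Sigma^1_1$ number.
\end{Proposition}

\begin{proof}
By Lemma \ref{coding}, $K\setminus U$ is the union of the compact sets
\[
f_{i_1}\circ\cdots\circ f_{i_t}\bigl(f_j(K)\cap f_l(K)\bigr),\qquad t\geq0,\ j\neq l.
\]
List them effectively as $F_1,F_2,\dots$. The set $K$ can be computed to any accuracy in the Hausdorff metric. So the complements of $K$ and of the $F_n$ are unions of recursively enumerable families of rational balls, uniformly in $n$.

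Let $q\geq0$ be rational. By Frostman's lemma for Borel sets \cite[Theorem 8.8]{Mat}, $q<\dim_H U$ if and only if there are a rational $s>q$, an integer $C$ and a Borel probability measure $\mu$ such that
\[
\mu(\R^d\setminus K)=0,\qquad\mu(\R^d\setminus F_n)=1\ \text{ for all }n,\qquad\mu(D)\leq C(\operatorname{diam}D)^s
\]
for all rational open balls $D$. Represent $\mu$ by a sequence of finitely supported measures with rational data, converging at a prescribed rate in the Prokhorov metric. From such a sequence one can enumerate the rational strict lower bounds for the measure of each of the open sets above. The displayed conditions are therefore arithmetical in the sequence, and the statement $q<\dim_H U$ is $\Sigma^1_1$.
\end{proof}

\subsection{Realising the dimension}

\begin{proof}[Proof of Theorem \ref{cube}]
(1) Put $e=d-6$ and fix a rational $\theta\in(e-\varepsilon,e)$. Let $\mathcal M$ be a deterministic two-counter program. Consider the system which repeats the following round: empty both counters, refresh both, traverse a free loop any number of times, and execute $\mathcal M$ until it halts. Choose powers of two with $N=B^\theta$, so large that Proposition \ref{cubeprop} applies.

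If $\mathcal M$ does not halt from $(0,0)$, then $\mathcal R=\emptyset$ and so $U=\emptyset$. If it halts, then $\mathcal R'$ contains periodic paths whose proportion of free edges is arbitrarily close to one. Lemma \ref{moran} gives $\dim_H U\geq\theta$, and (M3) completes the proof.

(2) Necessity is Proposition \ref{necessary}. For sufficiency, put $e=d-21$ and fix a rational $\theta\in(\alpha,e)$. Let $P$ be a relation as in \eqref{chain} for the $\Sigma^1_1$ number $\alpha/\theta$. We use seven counters $m,n,x,x',u,G,G'$, and repeat the following round.
\begin{enumerate}
\item[(i)] Empty $x',u,G,G'$.
\item[(ii)] Increase $x'$ by an arbitrary amount.
\item[(iii)] Put $2^m3^n5^x7^{x'}$ in $G$, using $u$ and $G'$ as temporary storage and restoring $m,n,x,x'$. Using (M2) on $G,G'$, decide whether $P(q(m,n),x,x')$ holds. If it does not, stop.
\item[(iv)] Empty $x$ and move $x'$ into $x$.
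\item[(v)] Refresh $u$. For each other counter in turn, move it into $u$, refresh it, and move its contents back.
\item[(vi)] Perform the cycle an arbitrary number $J\geq0$ of times. Each repetition is entered by one extra edge.
\end{enumerate}
Choose powers of two with $N=B^\theta$, so large that Proposition \ref{cubeprop} applies.

\emph{Upper bound.} A path in $\mathcal R$ completes infinitely many rounds, and it is a run from the start of some round onwards. From then on, $m,n$ are the same at the start of each round, and the successive values of $x$ form an infinite chain for $P$. Hence these values increase strictly, and $q=q(m,n)$ satisfies $\theta q<\alpha$. We split $\mathcal R$ into countably many parts by fixing the path before that round and the configuration at its start. It suffices to bound the dimension of the image of one part.

Given its initial configuration, a round is determined by the number $x'>x$, the seven waiting times $L_i$, the number $J$, and the choice of $2mJ$ copies of free edges. Its length is at least
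\[
x'+L_1+\cdots+L_7+2J(m+n+2).
\]
Since $N^{2m}=B^{2\theta q(m+n+2)}$, the sum of $B^{-\alpha\cdot\text{length}}$ over all possible rounds is at most
\[
\Bigl(\sum_{x'>x}B^{-\alpha x'}\Bigr)\Bigl(\sum_{L\geq0}B^{-\alpha L}\Bigr)^7\sum_{J\geq0}B^{-2J(m+n+2)(\alpha-\theta q)}\leq C'B^{-\alpha x},
\]
where $C'$ does not depend on $x$. After $j$ rounds we have $x\geq j$. Cover the image of our part by the cylinders determined by the next $\ell$ rounds. The sum of the $\alpha$th powers of their diameters is at most a constant times $\prod_{j<\ell}(C'B^{-\alpha j})$, which tends to zero. Thus $\dim_H U\leq\alpha$.

\emph{Lower bound.} Fix $m,n$ with $q(m,n)<\alpha/\theta$, and a chain $x_0<x_1<\cdots$ as in \eqref{chain}. Start with the values $m,n,x_0$, and choose $x'=x_j$ in round $j$. The largest value that a counter has reached by a given refresh can be bounded independently of the numbers $J$. So we may first fix waiting times long enough for the path to lie in $\mathcal R'$.

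Now choose the number $J_j$ of cycles in round $j$ so large that the total length of steps (i)--(v) in rounds $1,\dots,j+1$ is $o(J_j)$. The proportion of free edges among the first $t$ edges then converges to $2m/(2m+2n+5)$. By Lemma \ref{moran},
\[
\dim_H U\geq\frac{2\theta m}{2m+2n+5}.
\]
The supremum of the right-hand side over the permitted $m,n$ is $\alpha$.

Finally, suppose that $Y\subset\widetilde U$ is non-empty, closed and shift-invariant. Every sequence in $Y$ contains $\mathsf{out}_1$. By compactness and invariance, this edge occurs with bounded gaps. But it occurs once in each round, and the lengths of the rounds tend to infinity. This is a contradiction.
\end{proof}

\section{Example}

The systems constructed so far have special parameters. One might still hope, as in the final section of \cite{BDJ}, that $\widetilde U$ is a subshift of finite type for a generic IFS whose attractor is a square. The next example shows that this is false. It uses the covering mechanism behind the blenders of Bonatti and D\'iaz \cite{BD}.

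\begin{Example}
Let $K=[-1,1]^2$. There is an IFS $\Phi$ of homotheties with attractor $K$ such that $\widetilde U$ fails to be closed for every IFS of homotheties which is sufficiently close to $\Phi$ and has attractor $K$.
\end{Example}

Define
\[
f_j(z)=\frac z5+\Bigl(\frac{11j}{50},\frac{(-1)^j}{2}\Bigr)\quad(-3\leq j\leq3),\qquad
f_*(z)=\frac z5,\qquad g(z)=\frac z4-\Bigl(\frac14,0\Bigr).
\]
The eight squares $f_j(K)$ and $f_*(K)$ are disjoint and lie in $\inte K$. The square $g(K)=[-\frac12,0]\times[-\frac14,\frac14]$ misses every $f_j(K)$ and covers the left half of $f_*(K)$. Let $\Lambda$ be the attractor of the seven maps $f_j$. As in Lemma \ref{holes}, we complete the IFS by small squares which miss $\Lambda\cup f_*(\Lambda)$, so that its attractor is $K$.

Put $I=[-\frac45,\frac45]$. The interiors of the intervals $\frac15I+\frac{11j}{50}$ cover $I$, so the projection of $\Lambda$ to the horizontal axis contains $I$. This covering persists under small changes of the maps, as do the disjointness properties above.

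For each nearby IFS with attractor $K$, Lemma \ref{coding} shows that every point of $\Lambda$ is univoque. It also shows that a point of $f_*(\Lambda)$ is univoque exactly when it lies strictly to the right of $g(K)$. The horizontal projection of $f_*(\Lambda)$ contains a neighbourhood of the first coordinate of the right edge of $g(K)$. So univoque points of $f_*(\Lambda)$ accumulate at a point of that edge, which is not univoque. A subsequence of their codings converges to a coding of this point. Hence $\widetilde U$ is not closed, and in particular it is not a subshift of finite type.

\section{Final remark}

Three questions are not settled here. First, we do not know whether $\dim_H U$ is computable for every rational IFS on the line whose attractor is not an interval. Our planar construction does not project to the line. It needs one coordinate in which a second coding can follow any number in an interval, and another coordinate in which that coding can be stopped. Second, we do not know whether an algorithm exists for cubes of dimension two to six. Third, Theorem \ref{plane} gives only the lower semicomputable numbers in $(0,1)$, and we do not know whether every $\Sigma^1_1$ number in $[0,2]$ occurs in the plane. We have made no attempt to optimise the constant $21$ in Theorem \ref{cube}.

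\end{document}
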